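\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sg}{\Sigma}
\newcommand{\bfX}{\mathbf{X}}

\title{A Short Proof of the Posterior Minimax Rate of the Beta-Mixture Shrinkage Prior for Sparse Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Jo and Lee introduced the beta-mixture shrinkage prior for sparse covariance matrices and obtained the posterior convergence rate $\{(p+s_0)\log p/n\}^{1/2}$ under the Frobenius norm, where $s_0$ bounds the number of nonzero off-diagonal entries. We give a short, self-contained proof of this theorem. It uses no sieve, packing number or general contraction theorem, and it never estimates the normalizing constant of the prior. We consider the single event that the sample covariance is entrywise close to the truth. Under any other covariance, the probability of this event is bounded by a product over the entries, and this product can be integrated against the prior one entry at a time. The rate is not required to tend to zero, so $p$ may exceed $n$. A Gaussian integral used in the argument also gives a brief proof of the accompanying minimax lower bound.
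\end{abstract}

\section{Introduction}

Suppose a sample of size $n$ is drawn from $N_p(0,\sg_0)$, where the dimension $p$ grows with $n$ and the covariance $\sg_0$ has at most $s_0$ nonzero off-diagonal entries. A Bayesian analysis of this model needs a prior that shrinks most entries toward zero and respects positive definiteness. In this paper, we study how fast the resulting posterior concentrates around $\sg_0$, and we show that the known rate has an elementary proof.

The frequentist theory of the problem is well developed. \cite{BL08} analyzed thresholding estimators, starting from the fact that every entry of the sample covariance is within $O(\sqrt{\log p/n})$ of its mean with high probability. \cite{CZ12} established minimax rates under column-wise sparsity. \cite{RT12} obtained upper and lower bounds under the Frobenius norm when only the total number of nonzero entries is restricted.

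On the Bayesian side, \cite{LJL21} proposed the beta-mixture shrinkage prior. Their main result, Theorem 3.1 of that paper, is the posterior convergence rate $(p+s_0)\log p/n$ for the squared Frobenius norm, and their Theorem 3.2 is a minimax lower bound. The same rate was later obtained for a spike and slab prior by \cite{SL21} and for a screened beta-mixture prior by \cite{LJLL22}. The proof of \cite{LJL21} verifies the conditions of the general theorem of \cite{GGV00}, as do the proofs for sparse precision matrices in \cite{BG15} and \cite{SBDB21}. We are not aware of an earlier proof for this prior that avoids that route.

The contributions of this paper are as follows. First, we prove the posterior convergence rate directly (Theorem \ref{thm:rate}). The proof needs only two Gaussian integrals and two elementary bounds on the Cauchy distribution, and it works under weaker conditions on $p$. Second, we derive the minimax lower bound from one of the same integrals and a counting argument (Theorem \ref{thm:lower}).

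Section \ref{sec:prior} describes the prior and relates our argument to earlier ones. Section \ref{sec:main} states the results, and Section \ref{sec:disc} contains some remarks. Complete proofs are in the appendices.

\section{Beta-Mixture Shrinkage Prior}\label{sec:prior}

\subsection{Notation}

For positive sequences, $a_n\lesssim b_n$ means $a_n=O(b_n)$, and $a_n\asymp b_n$ means that also $b_n=O(a_n)$. For symmetric $p\times p$ matrices $A=(a_{jk})$ and $B$, we write $\langle A,B\rangle=\mathrm{tr}(AB)$, $\|A\|_F=\langle A,A\rangle^{1/2}$, $|A|_1=\sum_{j,k}|a_{jk}|$ and $|A|_\infty=\max_{j,k}|a_{jk}|$. The spectral norm is $\|A\|$. For $\tau\ge1$, let $\cU(\tau)$ be the set of symmetric matrices with all eigenvalues in $[\tau^{-1},\tau]$. Let $\cU(s_0,\tau)$ consist of those members of $\cU(\tau)$ with at most $s_0$ nonzero off-diagonal entries. Throughout, $p\ge2$.

\subsection{Prior for sparse covariances}

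The data $\bfX_n=(X_1,\ldots,X_n)$ follow the model
\begin{equation}\label{model}
X_i\mid\sg\ \overset{iid}{\sim}\ N_p(0,\sg),\qquad i=1,\ldots,n.
\end{equation}
We denote their joint density, law and expectation by $f_\sg$, $\Prob_\sg$ and $\E_\sg$, with the subscript $0$ when $\sg=\sg_0$. The sample covariance is $S=n^{-1}\sum_i X_iX_i^T$.

Let $\Pi^u$ be the law of a symmetric matrix $\sg=(\sigma_{jk})$ whose entries with $j\le k$ are independent, with
\[
\sigma_{jk}\mid\rho_{jk}\sim N\Big(0,\frac{\rho_{jk}}{1-\rho_{jk}}\tau_1^2\Big),\qquad \rho_{jk}\sim Beta(a,b)\qquad (j<k),
\]
and with $\sigma_{jj}$ exponential of rate $\lambda/2>0$. The choice $a=b=1/2$ gives each off-diagonal entry the horseshoe distribution of \cite{CPS10}. The prior of \cite{LJL21} is the conditional law
\begin{equation}\label{prior}
\Pi=\Pi^u\{\,\cdot\mid\sg\in\cU(\tau)\}.
\end{equation}

\subsection{Comparison to earlier proofs}

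\cite{LJL21} construct a sieve of approximately sparse matrices and estimate its packing number. They bound the prior mass outside the sieve by combining a binomial tail inequality with a lower bound on $\Pi^u\{\cU(\tau)\}$. They then estimate the prior mass of a Kullback--Leibler neighborhood, apply the theorem of \cite{GGV00}, and pass from the Hellinger metric to the Frobenius norm. Of these steps we keep only a prior mass estimate, for one explicit box.

Several of our ingredients are borrowed. Treating the numerator and denominator of the posterior separately, with a change of measure in the numerator, goes back to \cite{S65}. Tests built from concentration inequalities were used by \cite{GN11} and, for covariance matrices, by \cite{PBPD14}. The closest argument in spirit is that of \cite{CSV15} for sparse regression. They bound the posterior ratio directly, on an event where the score is small in every coordinate; see also \cite{A17}.

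That argument does not carry over as it stands. In model \eqref{model}, the random part of the log-likelihood ratio is $\frac n2\langle\sg_0^{-1}-\sg^{-1},S-\sg_0\rangle$, and the inverse of a sparse matrix need not be sparse. We therefore do not bound the likelihood on the good event. We bound the probability of that event under $\sg$, using the statistic $\langle\sg-\sg_0,S\rangle$, in which no inverse appears. The resulting bound is a product over the entries of $\sg-\sg_0$. Integrating it against the prior replaces both the sieve and the packing number.

\section{Posterior convergence rate}\label{sec:main}

We work under the following conditions as $n\to\infty$.

\begin{enumerate}
\item[\bf (A1)] $\sg_0\in\cU(s_0,\tau_0)$, where $0<s_0<p(p-1)$ and $\tau_0>1$ is a constant.
\item[\bf (A2)] $\log n=O(\log p)$ and $\log p=o(n)$.
\item[\bf (A3)] $\max(3,\tau_0)\le\tau=O(1)$, $\lambda=O(1)$, $a=b=1/2$ and $\tau_1^2\asymp1/(np^4)$.
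\end{enumerate}

Conditions (A1) and (A3) are those of \cite{LJL21}. Note that (A3) permits $\tau=\tau_0$, in which case $\sg_0$ may lie on the boundary of the support of the prior. It also permits arbitrarily small $\lambda$. The original proof uses $\tau>\tau_0$ and $\lambda>1/p$, and we need neither.

Condition (A2) is weaker than their assumption that $p\asymp n^\beta$ for some $0<\beta<1$. It implies $p\to\infty$.

\begin{theorem}\label{thm:rate}
Consider model \eqref{model} and prior \eqref{prior} under conditions (A1)--(A3). There is a constant $M>0$ such that, for all sufficiently large $n$,
\[
\E_0\,\Pi\Big\{\|\sg-\sg_0\|_F^2\ge M\frac{(p+s_0)\log p}{n}\ \Big|\ \bfX_n\Big\}\le\frac3p .
\]
Neither $M$ nor the required sample size depends on $s_0$ or $\sg_0$. In particular, the posterior probability above tends to zero in $\Prob_0$-probability.
\end{theorem}

This contains Theorem 3.1 of \cite{LJL21}, whose further assumption $(p+s_0)\log p=o(n)$ is not needed. For example, the posterior is consistent under the normalized loss $p^{-1}\|\sg-\sg_0\|_F^2$ whenever $(1+s_0/p)\log p=o(n)$, even if $p>n$.

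The next theorem gives a lower bound of the same order when $s_0\ge p$.

\begin{theorem}\label{thm:lower}
Consider model \eqref{model} and fix $\tau_0>1$. If $s_0^2\log p=O(p^2n)$ and $s_0=O(p^{2-\epsilon})$ for some constant $\epsilon>0$, then
\[
\inf_{\hat\sg}\ \sup_{\sg_0\in\cU(s_0,\tau_0)}\E_0\|\hat\sg-\sg_0\|_F^2\ \gtrsim\ \frac{s_0\log p}{n}\,I(s_0\ge p)+\frac pn .
\]
\end{theorem}

This contains Theorem 3.2 of \cite{LJL21}, which assumes $s_0^2(\log p)^3=O(p^2n)$ and $s_0^2=O(p^{3-\epsilon})$ and has the indicator $I(s_0>3p)$. Their proof adapts the two-directional method of \cite{CZ12}. \cite{RT12} had already obtained the term $s_0\log p/n$ by a Fano-type argument, for a class without eigenvalue bounds and under $s_0\log p=O(n)$. Our proof is of the latter kind. It uses the $\chi^2$ divergence \citep[Chapter 2]{T09}, and it counts neighbors instead of constructing a packing, as in \cite{DW13}. Arrays of permutation matrices keep the eigenvalues under control.

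\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:rate} uses only the independence of the entries before conditioning and the two bounds in Lemma \ref{lem:prior}. The theorem therefore holds for any other product prior that satisfies these bounds and is restricted to $\cU(\tau)$. Two limitations of the original results remain. When $s_0\ll p$, the upper and lower bounds can differ by a factor of up to $\log p$. The choice $\tau=\infty$, which is convenient for computation, is also not covered.

\section*{Appendix A: Proof of Theorem \ref{thm:rate}}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

In Appendices A and B, conditions (A1)--(A3) hold and $n$ is sufficiently large. The positive constants $c$ and $C$ do not depend on $n$, $s_0$ or $\sg_0$, and may change from line to line.

Let $Q$ be $\Pi^u$ conditioned on the event that $\sigma_{jj}\le\tau$ for all $j$. The entries $\sigma_{jk}$, $j\le k$, remain independent under $Q$. Since $\cU(\tau)$ is contained in this event, $\Pi=Q\{\,\cdot\mid\cU(\tau)\}$. For $r>0$, put $F=\{\sg\in\cU(\tau):\|\sg-\sg_0\|_F^2\ge r\}$. The normalizing constant cancels in Bayes' formula, which leaves
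\[
\Pi(F\mid\bfX_n)=\frac ND,\qquad N=\int_F\frac{f_\sg}{f_0}\,dQ(\sg),\qquad D=\int_{\cU(\tau)}\frac{f_\sg}{f_0}\,dQ(\sg).
\]
We bound $N$ on the event
\[
G=\{|S-\sg_0|_\infty\le t\},\qquad t=5\tau\sqrt{\log p/n}.
\]
The lemmas below are proved in Appendix B.

\subsection*{A1. Elementary bounds for the model and the prior}

The first lemma is standard. It holds for all $n$ and $p$, without (A1)--(A3).

\begin{lemma}\label{lem:gauss}
Let $\tau\ge1$ and $\sg\in\cU(\tau)$, and let $A$ and $\sg'$ be symmetric.
\begin{enumerate}
\item[(i)] If $\|A\|\le1/(4\tau)$, then for every real $x$,
\[
\Prob_\sg\{\langle A,S-\sg\rangle\ge x\}\le\exp(-nx+2n\tau^2\|A\|_F^2).
\]
\item[(ii)] If $\|\sg'-\sg\|\le1/(2\tau)$, then $\int f_{\sg'}^2/f_\sg\le\exp(n\tau^2\|\sg'-\sg\|_F^2)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:prior}
For $j<k$ and $x>0$, we have $Q(|\sigma_{jk}|>x)\le\tau_1/x$. Moreover, the $Q$-density of $\sigma_{jk}$ is at least $c\tau_1$ on $[-\tau,\tau]$ if $j<k$, and on $[0,\tau]$ if $j=k$.
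\end{lemma}

\subsection*{A2. The upper bound for the numerator}

\begin{lemma}\label{lem:num}
We have $\Prob_0(G^c)\le2/p$ and
\[
\E_0\{N\,I(G)\}\le p^{3(p+s_0)}\exp\Big(-\frac{nr}{200\tau^2}\Big).
\]
\end{lemma}

\subsection*{A3. The lower bound for the denominator}

\begin{lemma}\label{lem:den}
We have $\E_0(1/D)\le p^{C_0(p+s_0)}$ for some constant $C_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $r=M(p+s_0)\log p/n$, where the constant $M$ satisfies $M\ge200\tau^2(C_0+5)$ for all $n$. Since $N/D\le1$, we have $N/D\le I(G^c)+\{N\,I(G)/D\}^{1/2}$. By the Cauchy--Schwarz inequality and Lemmas \ref{lem:num} and \ref{lem:den},
\[
\E_0\frac ND\le\Prob_0(G^c)+\big[\E_0\{N\,I(G)\}\,\E_0(1/D)\big]^{1/2}\le\frac2p+p^{-(p+s_0)}\le\frac3p. \qedhere
\]
\end{proof}

\section*{Appendix B: Proof of auxiliary results}

Let $J$ be the set of pairs $j<k$ at which $\sg_0$ vanishes. Then $|J|\le p^2/2$, and at most $p+s_0$ pairs $j\le k$ lie outside $J$.

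\begin{proof}[Proof of Lemma \ref{lem:gauss}]
We use the inequality $-\log(1-y)\le y+y^2$ for $|y|\le1/2$.

(i) The eigenvalues $a_j$ of $\sg^{1/2}A\sg^{1/2}$ satisfy $|a_j|\le1/4$ and $\sum_ja_j^2\le\tau^2\|A\|_F^2$. Each $X_i^TAX_i$ is distributed as $\sum_ja_jZ_j^2$ with independent standard normal $Z_j$. Hence
\[
\E_\sg e^{n\langle A,S-\sg\rangle}=\prod_j\big\{e^{-a_j}(1-2a_j)^{-1/2}\big\}^n\le\exp\Big(2n\sum_ja_j^2\Big),
\]
and Markov's inequality gives the claim.

(ii) The eigenvalues $d_j$ of $\sg^{-1/2}(\sg'-\sg)\sg^{-1/2}$ satisfy $|d_j|\le1/2$ and $\sum_jd_j^2\le\tau^2\|\sg'-\sg\|_F^2$. The integral is invariant under a linear change of variables, so we may take $\sg=I_p$ and $\sg'=\mathrm{diag}(1+d_j)$. Then
\[
\int\frac{f_{\sg'}^2}{f_\sg}=\prod_j(1-d_j^2)^{-n/2}\le\exp\Big(n\sum_jd_j^2\Big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prior}]
A $Beta(1/2,1/2)$ variable $\rho$ has the law of $\sin^2U$, with $U$ uniform on $(0,\pi/2)$, so that $\{\rho/(1-\rho)\}^{1/2}=\tan U$. For $j<k$, the entry $\sigma_{jk}$ therefore has the law of $\tau_1|Z|\xi$, where $Z$ is standard normal and $\xi$ is an independent standard Cauchy variable. The tail bound follows from $\Prob(|\xi|>y)\le1/y$ and $\E|Z|\le1$. Since $\tau_1\le1$ and $\tau=O(1)$, the density at any $x\in[-\tau,\tau]$ is
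\[
\E\frac{\tau_1|Z|}{\pi(x^2+\tau_1^2Z^2)}\ge\tau_1\,\E\frac{|Z|}{\pi(\tau^2+Z^2)}\ge c\tau_1 .
\]
The density of $\sigma_{jj}$ on $[0,\tau]$ is $e^{-\lambda x/2}/\int_0^\tau e^{-\lambda y/2}dy\ge e^{-\lambda\tau/2}/\tau\ge c\tau_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:num}]
By (A2), $t\le\tau$. Let $e_j$ be the $j$th unit vector. Apply Lemma \ref{lem:gauss}(i) at $\sg_0$ with $A=\pm t(e_je_k^T+e_ke_j^T)/(8\tau^2)$ and $x=t^2/(4\tau^2)$. Since $\|A\|\le\|A\|_F\le t/(4\tau^2)$, this gives
\[
\Prob_0\{\pm(S-\sg_0)_{jk}\ge t\}\le e^{-nt^2/(8\tau^2)}\le p^{-3}.
\]
A union bound yields $\Prob_0(G^c)\le2/p$.

For the second claim, Fubini's theorem gives $\E_0\{N\,I(G)\}=\int_F\Prob_\sg(G)\,dQ(\sg)$. Fix $\sg\in F$, and put $\Delta=\sg-\sg_0$ and $\theta=1/(50\tau^2)$. On $G$,
\[
\langle-\Delta,S-\sg\rangle=\|\Delta\|_F^2-\langle\Delta,S-\sg_0\rangle\ge\|\Delta\|_F^2-t|\Delta|_1 .
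\]
Since $\|\Delta\|\le\tau$, Lemma \ref{lem:gauss}(i) applies with $A=-\theta\Delta$. Using $2\tau^2\theta\le1/2$ and then $\|\Delta\|_F^2\ge r$, we obtain
\[
\Prob_\sg(G)\le\exp\Big\{\theta n\Big(t|\Delta|_1-\frac12\|\Delta\|_F^2\Big)\Big\}
\le e^{-\theta nr/4}\exp\Big\{\theta n\sum_{j,k}\Big(t|\Delta_{jk}|-\frac14\Delta_{jk}^2\Big)\Big\}.
\]
Let $g(x)=\min(|x|/t,1)$. Then $t|x|-x^2/4\le t^2g(x)$ and $2\theta nt^2=\log p$, so
\begin{equation}\label{key}
\Prob_\sg(G)\le e^{-\theta nr/4}\prod_{j\le k}p^{\,g(\Delta_{jk})}.
\end{equation}

We integrate the right side of \eqref{key} over all symmetric matrices. The factors are independent under $Q$, and each is at most $p$. For $(j,k)\in J$ we can do better, because $\Delta_{jk}=\sigma_{jk}$. By (A3), $\tau_1/t\asymp p^{-2}(\log p)^{-1/2}$, so $\tau_1/t\le p^{-2}$. Lemma \ref{lem:prior} then gives
\[
\int g(\sigma_{jk})\,dQ=\int_0^1Q(|\sigma_{jk}|>ut)\,du\le\int_0^1\min\Big(1,\frac1{p^2u}\Big)du=\frac{1+2\log p}{p^2}.
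\]
By convexity, $p^g\le1+pg$ for $0\le g\le1$. Therefore
\[
\int\prod_{j\le k}p^{\,g(\Delta_{jk})}\,dQ\le p^{\,p+s_0}\Big(1+\frac{1+2\log p}{p}\Big)^{p^2/2}\le p^{\,p+s_0}\,e^{p/2}p^{\,p}\le p^{3(p+s_0)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:den}]
We first move $\sg_0$ into the interior of $\cU(\tau)$. Let $\eta=n^{-1/2}$ and
\[
\sg_*=(1-\eta)\sg_0+\eta I_p,\qquad B=\{\sg:|\sg-\sg_*|_\infty\le\eta/(2p)\}.
\]
Since $\tau\ge\max(3,\tau_0)$, the eigenvalues of $\sg_*$ lie in $[\tau^{-1}+\eta/2,\ \tau-\eta/2]$, and $\|\sg_*-\sg_0\|\le(\tau-1)\eta$. Every $\sg\in B$ satisfies $\|\sg-\sg_*\|\le\eta/2$. Thus $B\subset\cU(\tau)$, and on $B$ we have $\|\sg-\sg_0\|\le\tau\eta\le1/(2\tau)$ and $\|\sg-\sg_0\|_F^2\le\tau^2p/n$.

The box $B$ is a product of intervals of length $\eta/p$, and we apply Lemma \ref{lem:prior} to each. For $(j,k)\in J$, the interval is centered at zero and has probability at least $1-2p\tau_1/\eta\ge1-C/p$. Any other interval lies in $[-\tau,\tau]$, or in $[0,\tau]$ if $j=k$, because $B\subset\cU(\tau)$. Its probability is at least $c\tau_1\eta/p\asymp1/(np^3)$, and hence at least $p^{-C}$ by (A2). It follows that
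\[
Q(B)\ge(1-C/p)^{p^2/2}\,p^{-C(p+s_0)}\ge p^{-2C(p+s_0)}.
\]
Finally, we restrict the integral defining $D$ to $B$. Jensen's inequality for $x\mapsto1/x$ and Lemma \ref{lem:gauss}(ii) give
\[
\E_0\frac1D\le\frac1{Q(B)^2}\int_B\E_0\frac{f_0}{f_\sg}\,dQ(\sg)\le\frac{e^{\tau^4p}}{Q(B)}\le p^{C_0(p+s_0)}. \qedhere
\]
\end{proof}

\section*{Appendix C: Proof of Theorem \ref{thm:lower}}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{C.\arabic{theorem}}

Let $H(w,w')$ be the number of positions at which the words $w$ and $w'$ differ.

\begin{lemma}\label{lem:count}
Let $m\ge2^{20}$, $L\ge1$ and $\delta>0$, and let $\cW\subset\{1,\ldots,m\}^L$ satisfy $|\cW|\ge(m/e)^L$. Suppose that the symmetric matrices $\sg_w$, $w\in\cW$, satisfy
\[
\|\sg_w-I_p\|\le\frac12,\qquad n\|\sg_w-I_p\|_F^2\le\frac L4\log m,\qquad\|\sg_w-\sg_{w'}\|_F^2\ge\delta^2H(w,w').
\]
Then $\max_w\E_{\sg_w}\|\hat\sg-\sg_w\|_F^2\ge L\delta^2/16$ for every estimator $\hat\sg$.
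\end{lemma}

\begin{proof}
Let $E_w=\{\|\hat\sg-\sg_w\|_F^2<L\delta^2/8\}$. If $E_w$ and $E_{w'}$ intersect, then $H(w,w')<L/2$ by the triangle inequality. At most $2^Lm^{L/2}$ words lie within this distance of a given word, so $\sum_w\Prob_{I_p}(E_w)\le2^Lm^{L/2}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:gauss}(ii) with $\sg=I_p$ and $\tau=1$, we have $\Prob_{\sg_w}(E_w)^2\le m^{L/4}\,\Prob_{I_p}(E_w)$. Averaging over $\cW$, we find a word $w$ with
\[
\Prob_{\sg_w}(E_w)^2\le(2e/m^{1/4})^L\le1/4 .
\]
Under this $\sg_w$, the loss is at least $L\delta^2/8$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\kappa=(1-\tau_0^{-1})/2$. Then $\kappa<1/2$, and $\|\sg-I_p\|\le\kappa$ implies $\sg\in\cU(\tau_0)$. It suffices to obtain the two terms of the bound separately.

\medskip\noindent\textbf{(i) The term $p/n$.}
Take $m=2^{20}$, $L=p$, $\cW=\{1,\ldots,m\}^p$, $\delta=\kappa/(m\sqrt n)$ and $\sg_w=I_p+\delta\,\mathrm{diag}(w)$. Then $\|\sg_w-I_p\|\le\kappa$ and $n\|\sg_w-I_p\|_F^2\le p$. Lemma \ref{lem:count} gives a lower bound of order $p/n$.

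\medskip\noindent\textbf{(ii) The term $s_0\log p/n$, for $s_0\ge p$.}
Let $k=\lfloor s_0/p\rfloor$, $m=\lfloor p/(2k)\rfloor$ and $L=k^2m$. Since $s_0=O(p^{2-\epsilon})$, there is a constant $p_0$ such that $m\ge\max(2^{20},p^{\epsilon/2})$ whenever $p\ge p_0$. For $p<p_0$ we have $s_0\log p\lesssim p$, and (i) suffices. So let $p\ge p_0$. From $s_0/(2p)\le k\le s_0/p$ and $p/4\le km\le p/2$, we get $s_0/8\le L\le s_0/2$.

Consider all $k\times k$ arrays whose blocks are $m\times m$ permutation matrices. Encode each array by the word $w\in\{1,\ldots,m\}^L$ that lists the position of the one in each row of each block, and call the array $P_w$. The set $\cW$ of these words has $(m!)^{k^2}\ge(m/e)^L$ elements. Define
\[
\sg_w=I_p+\delta\begin{pmatrix}0&P_w&0\\P_w^T&0&0\\0&0&0\end{pmatrix},\qquad\delta^2=\frac{c\log m}{n},
\]
where the diagonal blocks have sizes $km$, $km$ and $p-2km$, and $0<c\le1/8$.

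Every row and column of $P_w$ contains exactly $k$ ones. Hence $\|\sg_w-I_p\|^2\le k^2\delta^2\le c\,s_0^2\log p/(p^2n)$, which is at most $\kappa^2$ if the constant $c$ is small enough. The matrix $\sg_w$ has $2L\le s_0$ nonzero off-diagonal entries, so $\sg_w\in\cU(s_0,\tau_0)$. Moreover,
\[
n\|\sg_w-I_p\|_F^2=2cL\log m\le\frac L4\log m,\qquad\|\sg_w-\sg_{w'}\|_F^2=4\delta^2H(w,w').
\]
Lemma \ref{lem:count} now gives the lower bound $L\delta^2/16\gtrsim s_0\log p/n$.
\end{proof}

\end{document}
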